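\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ham}{\mathit{Ham}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{againA}{Theorem \ref{thm:main}}
\newtheorem*{againB}{Theorem \ref{thm:counter}}

\title{\bf Length minimizing Hamiltonian paths\\ beyond their homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

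\begin{abstract}
Let $H$ be an autonomous Hamiltonian on a closed symplectic manifold, with no non-constant contractible closed orbit of period less than $1$. It is known that its flow minimizes Hofer length among homotopic paths up to time $1$. We show that up to time $1/2$ it minimizes length among \emph{all} paths. The constant $1/2$ is optimal. The main step is to combine the Seidel representation with bounds of Hofer-Zehnder type on the manifold and on Hamiltonian fibrations over $S^2$. We also show that the homotopy version of the theorem does not extend to time-dependent Hamiltonians with fixed extrema, which answers a question of Oh. The counterexample is four-dimensional and explicit.
\end{abstract}

\section{Background and Main Theorems}

In this paper we study two hypotheses in the standard criterion for a path in $\Ham(M)$ to be length minimizing: that it is compared only with homotopic paths, and that its Hamiltonian is autonomous. We find the exact time up to which the first can be dropped, and we show that the second cannot be dropped.

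Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$. A Hamiltonian $H_t$, $0\le t\le1$, has a vector field given by $i(X_H)\omega=dH_t$ and a flow $\phi^H_t$. (The sign convention does not affect the results.) The length of this path is
$$L(H)=\int_0^1\osc H_t\,dt,\qquad \osc=\max-\min .$$
The Hofer norm $\|\phi\|$ is the infimum of the lengths of all paths from the identity to $\phi$, and the Hofer distance between $\phi$ and $\psi$ is $\|\phi\psi^{-1}\|$. We call an autonomous Hamiltonian {\bf slow} if each of its contractible closed orbits of period less than $1$ is constant. No condition is placed on its critical points.

Slimowitz \cite{Sl} showed that in dimensions two and four, an autonomous flow with no non-constant closed trajectory in time at most $1$ is length minimizing among homotopic paths. This extended theorems of Hofer \cite{Ho} and Lalonde-McDuff \cite{LM}. By the work of McDuff-Slimowitz \cite{MSl}, Entov \cite{En}, Oh \cite{O1,O2} and Schlenk \cite{Sch}, the conclusion is now known on every closed manifold, and only contractible orbits have to be excluded.

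These theorems do not compute $\|\phi^H_t\|$, since a path in another homotopy class might be shorter. That possibility has been excluded in some cases. Lalonde and McDuff \cite{LM} do so when a suitable lower bound for the lengths of loops in $\Ham(M)$ is available, and the appendix of \cite{Sl} applies this to half turns of $\C P^2$ and its blow-up. McDuff \cite{M2} treats weakly exact manifolds. She also proves that on every closed manifold, sufficiently short pieces of a path with fixed extrema are minimizing among all paths. Our first theorem replaces ``sufficiently short'' by an optimal bound that does not depend on the manifold.

Write $\GW_A$ for the genus zero Gromov-Witten invariant in the class $A$. Let $w(M)$ be the infimum of $\omega(A)$ over the classes $A\ne0$ such that $\GW_A(a,b,\pt)\neq0$ for some even-dimensional homology classes $a,b$. If there is no such $A$, as happens when $M$ is not uniruled, put $w(M)=\infty$.

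\begin{theorem}\label{thm:main}
Let $H$ be a slow Hamiltonian on a closed connected symplectic manifold $M$.
\begin{description}
\item[(i)] The path $\phi^H_t$, $0\le t\le\frac12$, is length minimizing among all paths with the same endpoints. That is, $\|\phi^H_\tau\|=\tau L(H)$ for $0\le\tau\le\frac12$.
\item[(ii)] For $0\le\tau\le1$ we have $\|\phi^H_\tau\|\ge\min\{\tau L(H),\,w(M)-\tau L(H)\}$. In particular, if $L(H)\le w(M)/2$, then the whole path $0\le t\le 1$ is length minimizing among all paths.
\end{description}
\end{theorem}

After rescaling, (i) says that every autonomous flow is a shortest path for half the minimal period of its non-constant contractible orbits.

\begin{corollary}\label{cor}
Let $H$ be a non-constant autonomous Hamiltonian on $M$.
\begin{description}
\item[(i)] If $H$ generates a semi-free action of $\R/\Z$, then $\|\phi^H_\tau\|=L(H)\cdot\dist(\tau,\Z)$ for all $\tau$.
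\item[(ii)] If all contractible closed orbits of $H$ are constant, then $f\mapsto\phi_1^{f\circ H}$ is an isometric embedding of $\big(C^\infty([\min H,\max H])/\R,\ \osc\big)$ into $\Ham(M)$.
\end{description}
\end{corollary}

Part (i) of the corollary shows that the constant $\frac12$ in Theorem \ref{thm:main} cannot be increased on any manifold with a semi-free Hamiltonian circle action, for instance on any product $S^2\times N$. Rotations of $S^2$ show that the constant $w(M)/2$ is optimal as well. Part (i) also covers all the half turns considered in \cite{Sl}, with no information about $\pi_1(\Ham(M))$. Under the hypothesis of part (ii), Usher \cite[Theorem 1.1]{U} obtained a quasi-isometric embedding of an infinite-dimensional normed space.

We now turn to time-dependent Hamiltonians. A length minimizing path must be {\bf quasi-autonomous}: there are points $P,Q$ with $H_t(Q)\le H_t\le H_t(P)$ for all $t$ \cite{BP,LM}. Siburg \cite{Si} extended Hofer's theorem on $\R^{2n}$ to quasi-autonomous paths. Oh \cite[Theorem I]{O1} proved that a quasi-autonomous path is minimizing in its homotopy class if it has no non-constant contractible closed trajectory, the linearized flows at $P$ and $Q$ have none either, and either $M$ is weakly exact or $H$ is autonomous. He asked there whether this last alternative is needed. See Kerman-Lalonde \cite{KL} and Kerman \cite{Ke} for further positive results. Our second theorem shows that it is needed, even when all closed trajectories are excluded on every subinterval of time.

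\begin{theorem}\label{thm:counter}
Let $S^2$ have area $1$, let $\Sigma$ be any closed connected symplectic surface, and let $\eta>0$. There are a Hamiltonian $H_t$ on $S^2\times\Sigma$ with $L(H)<1+\eta$ and a finite set $Z\subset S^2\times \Sigma$ with the following properties.
\begin{description}
\item[(i)] Each $H_t$ is a Morse function with critical set $Z$. It attains its maximum and its minimum at unique points $P$ and $Q$, which do not depend on $t$.
\item[(ii)] For $0\le s<t\le1$, the fixed point set of $\phi^H_t(\phi^H_s)^{-1}$ is $Z$, and all these fixed points are nondegenerate.
\item[(iii)] The path $\phi^H_t$, $0\le t\le1$, is not length minimizing among homotopic paths with the same endpoints.
\end{description}
The same holds on $S^2\times\Sigma\times N$ for every closed connected symplectic manifold $N$.
\end{theorem}

The bound on the length is optimal. We show in the appendix that if $\Sigma$ has positive genus, a path on $S^2\times\Sigma$ that satisfies (i) and (ii) and has length less than $1$ is minimizing in its homotopy class.

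\medskip
\noindent{\bf Remark}
The proof of Theorem \ref{thm:main} uses two published results on Gromov-Witten invariants, Theorems \ref{thm:seidel} and \ref{thm:lu} below. For general $M$, both are proved with the virtual moduli cycles of Liu and Tian. The proof of Theorem \ref{thm:counter} is elementary.
\medskip

The use of regions under and over the graph of $H$ comes from \cite{LM}, and slow functions on such regions appear in \cite{LM,Sl,MSl}. The idea of controlling other homotopy classes through the Seidel elements of a loop and its inverse is McDuff's \cite{M2}. Part (ii) of Theorem \ref{thm:main} is close to her arguments in \cite{M2,M3}, which restrict the spheres through a generic point of $M$. The new step in part (i) is to allow such spheres. We keep track of the levels of $H$ at which a sphere meets its other two constraints, and we show that its area makes up for whatever is lost at those levels.

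Section 2 states the results we quote. In Section 3 we prove a lower bound for the length of an arbitrary competing path. Section 4 contains the construction for Theorem \ref{thm:counter}, and Section 5 completes the proofs.

\section{Criteria for length minimizing paths}

Homology has rational coefficients, and $H_{\ev}$ denotes its even-dimensional part. We say that an open set {\bf carries} a class if it contains a cycle representing that class.

\subsection{Results of Seidel, Lalonde, McDuff and Polterovich}

Let $\mathbf K$ be the field of series $\sum_{\kappa\in\R} r_\kappa T^\kappa$ with $r_\kappa\in\Q$ and only finitely many nonzero terms below any given exponent. The quantum product on $H_{\ev}(M)\otimes\mathbf K$ has unit $[M]$ and is given by
$$a*b=\sum_A (a*b)_A\,T^{\omega(A)},\qquad (a*b)_A\cdot c=\GW_A(a,b,c).$$
For $A=0$ the invariant is the triple intersection number. If $\GW_A\neq0$, then $\omega(A)\ge0$.

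A loop $\lambda$ in $\Ham(M)$, used as a clutching function, defines a fibration $E_\lambda\to S^2$ with fibre $M$. Its {\bf coupling class} is the unique class $u_\lambda\in H^2(E_\lambda;\R)$ that restricts to $[\omega]$ on the fibre and satisfies $u_\lambda^{n+1}=0$. The symplectic forms on $E_\lambda$ that restrict to $\omega$ on each fibre and induce the given orientation are all deformation equivalent, so they have the same Gromov-Witten invariants. For the class $\sigma$ of a section and for $c\in H_{\ev}(M)$, let $\GW_\sigma(c)$ be the one-point invariant of $E_\lambda$ with $c$ placed in a fibre. By the divisor axiom, it equals $\GW_\sigma(c,[M],[M])$. The {\bf Seidel element} of $\lambda$ is
$$S(\lambda)=\sum_\sigma s_\sigma T^{u_\lambda(\sigma)}\in H_{\ev}(M)\otimes\mathbf K,
\qquad s_\sigma\cdot c=\GW_\sigma(c).$$

\begin{theorem}[Seidel \cite{Se}, Lalonde-McDuff-Polterovich \cite{LMP}, McDuff \cite{M1}]\label{thm:seidel}
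For every closed connected $M$, the map $S$ is a homomorphism from $\pi_1(\Ham(M))$ to the group of units of $H_{\ev}(M)\otimes\mathbf K$.
\end{theorem}

This is the normalization used in \cite{MT}, with $t=T^{-1}$ and with the grading variable $q$ set equal to $1$. The direction of the clutching map does not matter for the statement, because $\pi_1(\Ham(M))$ is abelian.

\subsection{Capacities}

The next theorem bounds a capacity of Hofer-Zehnder type. It builds on the work of Hofer-Viterbo \cite{HV} and Liu-Tian \cite{LT}. We state the three-point case of inequality (1.16) in \cite{Lu}, with Definition 1.2 of that paper written out.

\begin{theorem}[Lu {\cite[Theorem 1.10]{Lu}}]\label{thm:lu}
Let $(X,\Omega)$ be a closed connected symplectic manifold of dimension at least four. Let $U_0,U_\infty\subset X$ be disjoint compact submanifolds of codimension zero with connected boundaries, whose interiors carry classes $c_0$ and $c_\infty$. Let $G\ge0$ be a slow function such that $G=0$ on $U_0$, $G=\max G$ on $U_\infty$, and $G$ has no critical values in $(0,\eps)\cup(\max G-\eps,\max G)$ for some $\eps>0$. If $\GW_A(c_0,c_\infty,c)\ne0$ for some class $c$, then $\max G\le\Omega(A)$.
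\end{theorem}

We will use it in a form without side conditions. Note that if $F$ is slow and $0\le f'\le1$, then $f\circ F$ is slow, since its orbits are those of $F$ traversed at constant speed at most $1$.

\begin{proposition}\label{prop:cap}
Let $F$ be a slow function on $(X,\Omega)$ as above. Let $c_0,c_\infty$ be homogeneous classes of even dimension, carried by $\{F<a\}$ and $\{F>b\}$ respectively. If $\GW_A(c_0,c_\infty,c)\ne0$ for some class $c$, then $b-a\le\Omega(A)$.
\end{proposition}

\begin{proof}
We may assume that $a<b$. Both classes are nonzero, so the two disjoint open sets are nonempty, and neither is all of $X$. Hence neither class has top dimension, and both have codimension at least two. Represent them by simplicial cycles in smooth triangulations of the two open sets. Since $\GW_A$ is multilinear, we may pass to components and assume that both cycles have connected support.

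Let $U_0\subset\{F<a\}$ and $U_\infty\subset\{F>b\}$ be smooth regular neighborhoods of the supports. Removing a subcomplex of codimension at least two does not disconnect $U_0$ or $U_\infty$, and what remains retracts onto the boundary. So the boundaries are connected.

Given $\eta>0$, choose regular values $a'<b'$ of $F$ in $(a,b)$ with $b'-a'>b-a-\eta$. Choose a smooth function $f$ that vanishes on $(-\infty,a']$, is constant on $[b',\infty)$, satisfies $0<f'\le1$ on $(a',b')$, and has $f(b')>b-a-\eta$. Theorem \ref{thm:lu} applies to $G=f\circ F$ and gives $b-a-\eta<\Omega(A)$.
\end{proof}

\section{The capacity-area inequality for sections}

We first bound the area of a section of $E_\lambda$ from below. We then apply this bound to the two loops formed by an autonomous path and a competing path.

\subsection{The region under the graph of a loop}

For a Hamiltonian $W_t$, write
$$\langle W\rangle=\int_0^1\!\!\int_M W_t\,\omega^n\,dt\Big/\int_M\omega^n .$$

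\begin{proposition}\label{prop:section}
Let $G\ge0$ be a slow function on $M$. Let $W_t$, $t\in\R/\Z$, generate a loop $\lambda$, and suppose that $W_t>G$ for all $t$. If a homogeneous class $c\in H_{\ev}(M)$ is carried by $\{G>b\}$ and $\GW_\sigma(c)\ne0$, then
$$u_\lambda(\sigma)+\langle W\rangle\ge b .$$
\end{proposition}

\begin{proof}
We begin by building a symplectic form on $E_\lambda$. Give $M\times\R\times\R/\Z$ the form $\Omega=\omega+ds\wedge dt$, and consider the region
$$R=\{(x,s,t)\mid 0\le s\le W_t(x)\}.$$
The map $\Gamma(x,s,t)=(\lambda_t x,\ s+W_t(\lambda_tx),\ t)$ preserves $\Omega$ and sends $\{s=0\}$ onto the top boundary of $R$. Collapse the circles $\{(x,0)\}\times\R/\Z$ and their images under $\Gamma$. Near the bottom, use the chart $(x,z)\in M\times\C$ with $z=\sqrt{s/\pi}\,e^{2\pi it}$. Near the top, first apply $\Gamma^{-1}$ and then use $\sqrt{-s/\pi}\,e^{-2\pi it}$. In both charts $\Omega$ is the standard product form. We obtain a closed symplectic manifold $(E,\Omega)$ that contains two copies $M_0$ and $M_\infty$ of $M$, the images of the bottom and the top.

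Choose $\varrho:R\to[0,1]$ with $\partial_s\varrho>0$, equal to $s$ near the bottom and to $1+s-W_t(x)$ near the top. Then $(\varrho,t)$ defines a smooth fibration $E\to S^2$. Each fibre other than $M_0$ and $M_\infty$ is a graph over $M$ on which $t$ is constant, so $\Omega$ restricts to $\omega$ on all fibres. The maps $(x,\varrho,t)$ and $(\lambda_t^{-1}x,\varrho,t)$ trivialize $E\setminus M_\infty$ and $E\setminus M_0$. Thus $E=E_\lambda$.

The class $[\Omega]-u_\lambda$ vanishes on the fibre, so it is a multiple of the positive generator of $H^2(S^2)$. Since $\int_E\Omega^{n+1}=(n+1)\langle W\rangle\int_M\omega^n$, the multiple is $\langle W\rangle$. Therefore
\begin{equation}\label{eq:area}
\Omega(\sigma)=u_\lambda(\sigma)+\langle W\rangle .
\end{equation}

Next we build a slow function on $E$. Fix $\eta>0$, and choose a smooth $f$ with $0\le f'\le1$, $f(r)=0$ for $r\le0$, and $f(r)\ge r-\eta$ for all $r$. Put $F=f(G(x)-s)$. Because $W_t>G$, this function vanishes near $M_\infty$, and so it is smooth on $E$.

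Every non-constant orbit of $F$ lies in the set $\{\pi|z|^2<G(x)\}\subset M\times\C$. There it is an orbit of $G(x)-\pi|z|^2$ traversed at constant speed at most $1$. The flow of the latter function rotates $z$ with period exactly $1$. So a non-constant closed orbit of $F$ of period less than $1$ lies in $M_0$, and it traces a closed orbit of $G$ of period less than $1$. Such an orbit is not contractible in $M$. Since $E$ has a section, the map $\pi_1(M)\to\pi_1(E)$ is injective, and the orbit is not contractible in $E$ either. Hence $F$ is slow.

The class $c$, placed in $M_0$, is carried by $\{F>b-\eta\}$. The fibre class is represented by $M_\infty\subset\{F<\eta\}$. As $\GW_\sigma([M],c,[M])=\GW_\sigma(c)\ne0$ and $\dim E\ge4$, Proposition \ref{prop:cap} gives $\Omega(\sigma)\ge b-2\eta$. Now use (\ref{eq:area}) and let $\eta\to0$.
\end{proof}

\subsection{Comparing two paths with the same endpoints}

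Let $H$ be a slow function on $M$, normalized so that $\min H=0$, and put $m=\max H=L(H)$. We need a basis of homology that records the levels of $H$.

\begin{lemma}\label{lem:basis}
There are a homogeneous basis $e_i$ of $H_{\ev}(M)$ and numbers $\alpha_i\in[0,m]$ with the following property. If $e_i^*$ is the dual basis for the intersection pairing, then for every $\eta>0$
$$e_i \text{ is carried by }\{H<\alpha_i+\eta\},\qquad e_i^* \text{ is carried by }\{H>\alpha_i-\eta\}.$$
The basis contains $\pt$ and $[M]$, and the corresponding numbers are $0$ and $m$.
\end{lemma}

\begin{proof}
Let $V_r\subset H_{\ev}(M)$ be the graded subspace of classes carried by $\{H<r\}$. These subspaces increase with $r$, and $V_r=\bigcup_{r'<r}V_{r'}$ because cycles are compact. So we can choose $e_i$ and $\alpha_i$ such that $V_r$ is spanned by the $e_i$ with $\alpha_i<r$. We have $\pt\in V_r$ exactly when $r>0$, and $[M]\in V_r$ exactly when $r>m$.

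It remains to check the claim about $e_i^*$. Take a regular value $r\in(\alpha_i-\eta,\alpha_i)$ of $H$. The class $e_i^*$, of dimension $k$ say, pairs trivially with $V_r$. Hence its image in
$$H_k(M,\{H\ge r\})\cong H^{2n-k}(\{H\le r\})$$
is zero. By the exact sequence of the pair, $e_i^*$ comes from $\{H\ge r\}$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $0<\tau\le1$, and let $K_t$ be any Hamiltonian with $\phi^K_1=\phi^H_\tau$. Then there are a class $A$ and indices $i,j$ such that
$$\GW_A(e_i,e_j^*,\pt)\ne0\qquad\text{and}\qquad L(K)\ge\omega(A)-\tau(\alpha_j-\alpha_i).$$
\end{proposition}

\begin{proof}
Reparametrize the path so that $K_t=0$ for $t$ near $0$ and $1$. This does not change its length. Put $G=\tau H$ and $G'=\tau(m-H)$. Both functions are slow and nonnegative. Consider the smooth loops
$$\lambda_t=\phi^G_t(\phi^K_t)^{-1},\qquad \lambda'_t=(\phi^G_t)^{-1}\phi^K_t .$$
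The family $(\phi^G_{rt})^{-1}\lambda_t^{-1}\phi^G_{rt}$, $0\le r\le1$, is a homotopy from $\lambda^{-1}$ to $\lambda'$. So Theorem \ref{thm:seidel} gives $S(\lambda)*S(\lambda')=[M]$. Expand the two factors in opposite bases:
$$S(\lambda)=\sum_{\sigma,i}\GW_\sigma(e_i^*)\,e_i\,T^{u_\lambda(\sigma)},\qquad
S(\lambda')=\sum_{\sigma',j}\GW_{\sigma'}(e_j)\,e_j^*\,T^{u_{\lambda'}(\sigma')}.$$
The coefficient of $[M]\,T^0$ in the product equals $1$, so at least one term contributes to it. That is, there are $\sigma,\sigma',A,i,j$ for which the three numbers $\GW_\sigma(e_i^*)$, $\GW_{\sigma'}(e_j)$ and $\GW_A(e_i,e_j^*,\pt)$ are nonzero, and
\begin{equation}\label{eq:sum}
u_\lambda(\sigma)+u_{\lambda'}(\sigma')+\omega(A)=0 .
\end{equation}

Fix $\eta>0$. Choose smooth $1$-periodic functions $k^\pm$ with $k^-(t)<K_t<k^+(t)$ on $M$ and $\int_0^1(k^+-k^-)\,dt<L(K)+\eta$. The loops $\lambda$ and $\lambda'$ are generated by
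$$W_t=G+\big(k^+(t)-K_t\circ\lambda_t^{-1}\big)>G,\qquad
W'_t=G'+\big(K_t\circ\phi^G_t-k^-(t)\big)>G' .$$
These Hamiltonians are smooth and periodic in $t$. Since $G+G'=\tau m$ and Hamiltonian diffeomorphisms preserve volume,
\begin{equation}\label{eq:means}
\langle W\rangle+\langle W'\rangle<\tau m+L(K)+\eta .
\end{equation}

By Lemma \ref{lem:basis}, the class $e_i^*$ is carried by $\{G>b\}$ for every $b<\tau\alpha_i$, and $e_j$ is carried by $\{G'>b\}$ for every $b<\tau(m-\alpha_j)$. Proposition \ref{prop:section} therefore gives
$$u_\lambda(\sigma)+\langle W\rangle\ge\tau\alpha_i,\qquad
u_{\lambda'}(\sigma')+\langle W'\rangle\ge\tau(m-\alpha_j).$$
Adding these and using (\ref{eq:sum}) and (\ref{eq:means}), we get $L(K)+\eta>\omega(A)-\tau(\alpha_j-\alpha_i)$. The choice of $A,i,j$ did not depend on $\eta$, so we may let $\eta\to0$.
\end{proof}

\section{A time-dependent path with no closed trajectories}

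In this section $M=S^2\times\Sigma$. Write the points of the unit sphere as $x=(\zeta,x_3)\in\C\times\R$, and scale its standard area form to have total area $1$. The poles are $x_\pm=(0,\pm1)$. The function $h=(1+x_3)/2$ generates a rotation $\rho_t$ of $M$ of period $1$. Its fixed set is $\Pi=\Pi_-\cup\Pi_+$, where $\Pi_\pm=\{x_\pm\}\times\Sigma$. We have $h=0$ on $\Pi_-$ and $h=1$ on $\Pi_+$.

Our path will be $\rho_{-t}\circ\phi^g_{\eps t}$ for a suitable function $g$ and a small $\eps>0$. To first order in $\eps$, its length is $1+\eps\,\Theta(g)$, where
$$\Theta(g)=\max_{\Pi_-}g-\min_{\Pi_+}g .$$
We will shorten it by replacing the loop $\rho$ with a conjugate loop.

\subsection{The function $g$}

\begin{proposition}\label{prop:g}
There are a smooth function $g$ on $M$ and $\psi\in\Ham(M)$ such that:
\begin{description}
\item[(a)] The restrictions $g|_{\Pi_\pm}$ are Morse functions, each with distinct critical values. Let $Z\subset\Pi$ be the set of their critical points.
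\item[(b)] For every $\kappa\ge0$, the function $g+\kappa h$ is Morse on $M$ and has critical set $Z$.
\item[(c)] $\Theta(g\circ\psi)<\Theta(g)$.
\end{description}
\end{proposition}

\begin{proof}
\emph{Step 1: a degenerate model.} Choose a small open Darboux disc $U\subset\Sigma$, with coordinate $y\in\C$ and centre $p$, and a closed disc $\Delta=\{|y|\le R\}\subset U$. Put $r=|y|/R$. Let $\theta:[0,\infty)\to[0,\pi]$ be a smooth function with $\theta(r)=r$ near $0$, $\theta'>0$ on $[0,1)$, and $\theta=\pi$ on $[1,\infty)$. Define a smooth map $\nu:\Sigma\to S^2$ by
$$\nu(y)=\Big(\sin\theta(r)\,\frac{y}{|y|},\ -\cos\theta(r)\Big)\ \text{ on }\Delta,\qquad \nu=x_+\ \text{ outside }\Delta .$$
In particular $\nu(p)=x_-$. Choose a smooth function $a_0\le0$ on $\Sigma$ whose zero set is exactly $\Delta$ and which satisfies $\min_\Sigma a_0<\inf_Ua_0-2$. Set
$$g_0(x,y)=a_0(y)+x\cdot\nu(y),$$
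where the dot is the Euclidean inner product. Then $g_0\le1$, with equality exactly on the disc $D=\{(\nu(y),y)\mid y\in\Delta\}$. Since $(x_-,p)\in D$, we have $\max_{\Pi_-}g_0=1$.

\smallskip
\emph{Step 2: the map $\psi$.} The disc $D$ meets $\Pi_+$ in the circle $B=\{x_+\}\times\partial\Delta$. Near $x_+$ there is a Darboux coordinate $\xi\in\C$ with $\arg\xi=\arg\zeta$ and $h=1-\pi|\xi|^2$. In the chart $(\xi,y)$, the product $\xi\bar y$ is real and nonnegative on $D$. The unitary flow
$$(\xi,y)\mapsto(\xi\cos s-y\sin s,\ \xi\sin s+y\cos s)$$
is Hamiltonian. Cut off its Hamiltonian so that it is unchanged near $B$ and supported in $S^2\times U$. Let $\psi_1$ be the resulting time-$s$ map for a small $s>0$.

A point $(0,y)$ of $\Pi_+$ near $B$ is sent to a point where $\xi\bar y<0$, which is not in $D$. The rest of $\Pi_+$ has positive distance from $D$, and so it stays off $D$ if $s$ is small. Thus $g_0<1$ on $\psi_1(\Pi_+)$. By compactness, $g_0<1$ on $\psi_1(\{x_0\}\times\Sigma)$ for some $x_0\ne x_+$ close to $x_+$. Choose $\psi_2\in\Ham(S^2)$ with $\psi_2(x_-)=x_0$ and $\psi_2(x_+)=x_+$, and put $\psi=\psi_1\circ(\psi_2\times\id)$. Then
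$$\max_{\psi(\Pi_-)}g_0<1=\max_{\Pi_-}g_0 .$$
The surfaces $\psi(\Pi_+)$ and $\Pi_+$ agree outside $S^2\times U$, and the minimum of $g_0$ on that common part is $\min a_0+1$. On $S^2\times U$ we have $g_0\ge\inf_Ua_0-1>\min a_0+1$. So $g_0$ has the same minimum on both surfaces, and $\Theta(g_0\circ\psi)<\Theta(g_0)$. This inequality persists under $C^0$-small changes of $g_0$.

\smallskip
\emph{Step 3: the perturbation.} We take
$$g(x,y)=a(y)+b(y)\,x\cdot\nu(y),$$
where $(a,b)$ is $C^0$-close to $(a_0,1)$, and on $\Delta$ we have $a=0$ and $b=1+\delta r^2$ for a small $\delta\in(0,\frac12)$. Then $b>0$ and (c) holds.

We also require $\delta$ to be so small that
\begin{equation}\label{eq:mono}
(b\cos\theta)'=2\delta r\cos\theta-b\,\theta'\sin\theta<0\qquad\text{for }0<r\le1 .
\end{equation}
This is automatic where $\theta>\pi/2$. Where $\theta\le\pi/2$, it holds for small $\delta$ because $\theta'\sin\theta$ is bounded below there by a positive multiple of $r$.

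The restriction of $g$ to $\Pi_\pm$ equals $\mp b\cos\theta$ on $\Delta$ and $a\pm b$ outside $\Delta$. By (\ref{eq:mono}), its only critical point in $\Delta$ is $p$. This point is nondegenerate, since $b\cos\theta=1-(\frac12-\delta)r^2+O(r^4)$. The two functions $a\pm b$ can be perturbed independently in $\Sigma\setminus\Delta$, and a generic small perturbation gives (a).

\smallskip
\emph{Step 4: proof of (b).} As $x_3=2h-1$, it is enough to consider
$$g+\kappa x_3=a+x\cdot(b\nu+\kappa x_+),\qquad\kappa\ge0 .$$
Over $\Sigma\setminus\Delta$ this function is $a+(b+\kappa)x_3$, with $b+\kappa>0$. Its critical points there are the points $(x_\pm,y)$ with $d(a\pm b)(y)=0$. Their Hessians are block diagonal and nondegenerate.

Over $0<r\le1$, the vector $b\nu+\kappa x_+$ is nonzero. At a critical point, $x$ must be one of the two unit vectors parallel to it, and $y$ must then be a critical point of
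$$|b\nu+\kappa x_+|^2=b^2-2\kappa\,b\cos\theta+\kappa^2 .$$
By (\ref{eq:mono}) the radial derivative of this function is positive. So there are no critical points in this region.

Over $y=p$, put $v=y/R$. The differential in the $y$-direction is $\operatorname{Re}(\zeta\,d\bar v)$, so a critical point must have $\zeta=0$. At $(x_\pm,p)$ the linear part of the function vanishes, and its quadratic part is
$$\operatorname{Re}(\zeta\bar v)\pm\tfrac12\big((1-\kappa)|\zeta|^2+(1-2\delta)|v|^2\big).$$
The Hessian consists of two equal $2\times2$ blocks. Each has determinant
$$(1-\kappa)(1-2\delta)-1=-2\delta-\kappa(1-2\delta)<0 .$$
Both points are therefore nondegenerate critical points, and (b) follows.
\end{proof}

\subsection{Fixed points}

Embed $\Sigma$ in some $\R^k$, so that $M\subset\R^3\times\R^k$, and use Euclidean distances.

\begin{lemma}\label{lem:fix}
There are $c_0,\eps_0>0$ such that for all $0<\eps\le\eps_0$, $0<t\le1$ and $z\in M$,
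$$|\phi^g_{\eps t}(z)-\rho_t(z)|\ge c_0\,\eps t\,\dist(z,Z).$$
\end{lemma}

\begin{proof}
Put $\tau=\eps t$, $d=\dist(z,Z)$ and $e=\dist(z,\Pi)$. Let $\mu=t$ if $t\le\frac12$, and let $\mu=t-1$ otherwise. Then $\rho_t=\rho_\mu$ and $|\mu|\le\frac12$. The number $\kappa=-\mu/\tau$ is either nonnegative or equal to $-1/\eps$. Write
$$V=(V_1,V_2)=\phi^g_\tau(z)-\rho_\mu(z)\in\R^3\times\R^k .$$
The fields $X_g$ and $X_h$ vanish on $Z$, so both are $O(d)$, and
$$\phi^g_\tau(z)=z+\tau X_g(z)+O(\tau^2d).$$

\emph{Case 1: $|\kappa|$ is large.} The rotation $\rho_\mu$ moves the first coordinate of $z$ by at least a fixed multiple of $|\mu|e$, and it fixes the second coordinate. Along $\Pi$, the $\Sigma$-component of $X_g$ is the Hamiltonian vector field of the Morse function $g|_\Pi$. Its norm there is at least a fixed multiple of the distance to $Z$. Comparing $z$ with the nearest point of $\Pi$, we find constants $c,C>0$, depending only on $g$, such that
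$$|V_1|\ge\tau\,(c|\kappa|e-Cd),\qquad |V_2|\ge\tau\,(cd-Ce-C\tau d).$$
Put $\beta=c/4C$ and $\kappa_0=2C/c\beta$, and assume that $\eps\le\min\{\beta,1/\kappa_0\}$. Suppose that $|\kappa|\ge\kappa_0$, which includes the case $\kappa=-1/\eps$. If $e\ge\beta d$, then $|V_1|\ge C\tau d$. If $e\le\beta d$, then $|V_2|\ge c\tau d/2$.

\emph{Case 2: $0\le\kappa\le\kappa_0$.} Now $|\mu|\le\kappa_0\tau$, so $\rho_\mu(z)=z+\mu X_h(z)+O(\tau^2d)$. Hence
$$V=\tau X_{g+\kappa h}(z)+O(\tau^2d).$$
By Proposition \ref{prop:g}(b) and the compactness of $[0,\kappa_0]$, there is $c'>0$ with $|X_{g+\kappa h}(z)|\ge c'd$ for all these $\kappa$. So $|V|\ge c'\tau d/2$ once $\eps$ is small.
\end{proof}

\section{Proofs of main theorems}

We recall each statement in brief before proving it.

\begin{againA}
If $H$ is slow, then $\|\phi^H_\tau\|=\tau L(H)$ for $0\le\tau\le\frac12$, and for $0\le\tau\le1$ we have $\|\phi^H_\tau\|\ge\min\{\tau L(H),w(M)-\tau L(H)\}$.
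\end{againA}

\begin{proof}
Normalize $H$ so that $\min H=0$ and $\max H=m$, and assume $\tau>0$. Clearly $\|\phi^H_\tau\|\le\tau m$. Let $K$ be any Hamiltonian with $\phi^K_1=\phi^H_\tau$. Proposition \ref{prop:key} provides $A,i,j$ with $\GW_A(e_i,e_j^*,\pt)\ne0$ and
\begin{equation}\label{eq:key}
L(K)\ge\omega(A)-\tau(\alpha_j-\alpha_i).
\end{equation}

We prove (ii) first. If $A=0$, then the triple intersection of $e_i$, $e_j^*$ and $\pt$ is nonzero. This forces $e_i=[M]$ and $e_j=\pt$. So $\alpha_i=m$ and $\alpha_j=0$, and (\ref{eq:key}) reads $L(K)\ge\tau m$. If $A\ne0$, then $\omega(A)\ge w(M)$ and $\alpha_j-\alpha_i\le m$, so $L(K)\ge w(M)-\tau m$.

For (i) we may assume that $\dim M\ge4$. Indeed, if $M$ is a surface, we pull $H$ and $K$ back to $M\times T^2$, which preserves lengths and slowness. We now apply Proposition \ref{prop:cap} twice, to the function $H$ on $M$ itself. First place the point constraint at a maximum of $H$, and use that $e_i$ is carried by $\{H<\alpha_i+\eta\}$. Then place it at a minimum, and use that $e_j^*$ is carried by $\{H>\alpha_j-\eta\}$. Letting $\eta\to0$, we obtain
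$$\omega(A)\ge m-\alpha_i\qquad\text{and}\qquad\omega(A)\ge\alpha_j .$$
Both right-hand sides are nonnegative. Hence, for $\tau\le\frac12$,
$$\omega(A)\ \ge\ \tfrac12(m-\alpha_i+\alpha_j)\ \ge\ \tau m+\tau(\alpha_j-\alpha_i).$$
Together with (\ref{eq:key}), this gives $L(K)\ge\tau m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i), every non-constant orbit has minimal period $1$, so $H$ is slow. Apply Theorem \ref{thm:main}(i), and use $\phi^H_{\tau+1}=\phi^H_\tau$ and $\|\phi^H_{-\tau}\|=\|\phi^H_\tau\|$.

In (ii), the flows of $f_1\circ H$ and $f_2\circ H$ commute, so the distance between their time-one maps is $\|\phi^F_{1/2}\|$ with $F=2(f_1-f_2)\circ H$. The non-constant orbits of $F$ are reparametrized orbits of $H$. So $F$ is slow, and the distance equals $\frac12L(F)=\osc(f_1-f_2)$.
\end{proof}

\begin{againB}
On $S^2\times\Sigma$, and on its products with other closed manifolds, there are paths of length less than $1+\eta$ that satisfy (i) and (ii) but are not length minimizing in their homotopy class.
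\end{againB}

\begin{proof}
Take $g,\psi,Z$ from Proposition \ref{prop:g}, let $\eps>0$ be small, and put
$$\phi_t=\rho_{-t}\circ\phi^g_{\eps t}.$$
This path is generated by $H_t=H_0\circ\rho_t$, where $H_0=\eps g-h$.

Both $\rho_t$ and $\phi^g_{\eps t}$ fix $Z$ pointwise. By Lemma \ref{lem:fix}, the map $\phi_t$ has no other fixed points for $0<t\le1$. The lemma also shows that $d\phi^g_{\eps t}-d\rho_t$ is injective at each point of $Z$, so these fixed points are nondegenerate. Since $\phi_t\phi_s^{-1}=\rho_{-s}\,\phi_{t-s}\,\rho_s$, property (ii) follows.

Divide the inequality of Lemma \ref{lem:fix} by $t$ and let $t\to0$. This gives $|X_{H_0}(z)|\ge c_0\eps\dist(z,Z)$, so $H_0$ is Morse with critical set $Z$. We have $H_0=\eps g$ on $\Pi_-$ and $H_0=\eps g-1$ on $\Pi_+$. So for small $\eps$, the unique maximum of $H_0$ is the maximum $P$ of $g|_{\Pi_-}$, and its unique minimum is the minimum $Q$ of $g|_{\Pi_+}$. As $\rho_t$ fixes $Z$, property (i) follows. Moreover,
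$$L(H)=1+\eps\,\Theta(g),$$
which is less than $1+\eta$ when $\eps$ is small.

To prove (iii), consider the path
$$\phi'_t=\psi\rho_{-t}\psi^{-1}\circ\phi^g_{\eps t}.$$
It has the same endpoints as $\phi_t$, because $\rho_{-1}=\id$. A path from $\id$ to $\psi$ in $\Ham(M)$ gives a homotopy from $\phi_t$ to $\phi'_t$ with fixed endpoints. The Hamiltonian of $\phi'_t$ is $(\eps g\circ\psi-h)\circ\rho_t\circ\psi^{-1}$, so its length is $\osc(\eps g\circ\psi-h)$. As $\eps\to0$, the maximum points of $\eps g\circ\psi-h$ approach $\Pi_-$ and its minimum points approach $\Pi_+$. Its oscillation is therefore
$$1+\eps\,\Theta(g\circ\psi)+o(\eps).$$
By Proposition \ref{prop:g}(c), this is less than $L(H)$ for small $\eps$.

Finally, on $S^2\times\Sigma\times N$, add to both Hamiltonians a small multiple of a Morse function on $N$ with a unique maximum and a unique minimum. Up to time $1$, the flow of this function has only its critical points as fixed points, and they are nondegenerate. So (i) and (ii) are preserved, and both lengths increase by the same small amount.
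\end{proof}

\appendix
\section{Appendix}

Here we show that the length in Theorem \ref{thm:counter} cannot be lowered below the area of the sphere. The argument is the usual continuation along the action spectrum, as in \cite{BP,Si}; compare \cite{Ke}.

\begin{proposition}
Let $M=S^2\times\Sigma$, where $S^2$ has area $1$ and $\Sigma$ has positive genus. If $H_t$ satisfies (i) and (ii) of Theorem \ref{thm:counter} for some finite set $Z$, and $L(H)<1$, then its path is length minimizing among homotopic paths.
\end{proposition}

\begin{proof}
Normalize all Hamiltonians to have mean zero. We use the spectral invariant $c(H)$ of the fundamental class \cite{O3}, \cite[Section 12.4]{MSa}. With suitable sign conventions, it has the following properties.
\begin{itemize}
\item It depends only on the homotopy class of the path, and $c(0)=0$.
\item It satisfies $\int_0^1\min(H_t-K_t)\,dt\le c(H)-c(K)\le\int_0^1\max(H_t-K_t)\,dt$.
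\item It lies in the action spectrum, because $\omega(\pi_2(M))=\Z$ is discrete.
\item For a Morse function $F$ and small $t>0$, it satisfies $c(tF)=t\max F$.
\end{itemize}
Let $c(t)$ be the invariant of the path up to time $t$. For $z\in Z$, put $\mathcal A_z(t)=\int_0^tH_s(z)\,ds$. By (ii), we have $c(t)=\mathcal A_z(t)+k$ for some $z\in Z$ and $k\in\Z$. Both $c(t)$ and $\mathcal A_z(t)$ lie in the interval $[\mathcal A_Q(t),\mathcal A_P(t)]$, which has length less than $1$. So $k=0$.

By (i), we have $\mathcal A_z(t)<\mathcal A_P(t)$ for $z\ne P$ and $t>0$. Since $Z$ is finite and $c(t)$ is continuous, the set of $t\in(0,1]$ with $c(t)=\mathcal A_P(t)$ is open and closed. It contains all small $t$, because $c(t)=tH_0(P)+O(t^2)$ while $\mathcal A_z(t)=tH_0(z)+O(t^2)$. Hence $c(H)=\int_0^1\max H_t\,dt$.

The same argument applies to the inverse path, which is generated by $\bar H_t=-H_t\circ\phi^H_t$. It gives $c(\bar H)=-\int_0^1\min H_t\,dt$. If $K$ generates a homotopic path, then
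$$L(K)\ge c(K)+c(\bar K)=c(H)+c(\bar H)=L(H).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} M. Bialy and L. Polterovich, Geodesics of Hofer's metric on the group of Hamiltonian diffeomorphisms, \emph{Duke Math. J.} 76 (1994), 273--292.

\bibitem{En} M. Entov, K-area, Hofer metric and geometry of conjugacy classes in Lie groups, \emph{Invent. Math.} 146 (2001), 93--141.

\bibitem{Ho} H. Hofer, Estimates for the energy of a symplectic map, \emph{Comment. Math. Helv.} 68 (1993), 48--72.

\bibitem{HV} H. Hofer and C. Viterbo, The Weinstein conjecture in the presence of holomorphic spheres, \emph{Comm. Pure Appl. Math.} 45 (1992), 583--622.

\bibitem{Ke} E. Kerman, Hofer's geometry and Floer theory under the quantum limit, \emph{Int. Math. Res. Not.} (2008); arXiv:math/0703064.

\bibitem{KL} E. Kerman and F. Lalonde, Length minimizing Hamiltonian paths for symplectically aspherical manifolds, \emph{Ann. Inst. Fourier} 53 (2003), 1503--1526.

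\bibitem{LM} F. Lalonde and D. McDuff, Hofer's $L^\infty$-geometry: energy and stability of Hamiltonian flows, parts I and II, \emph{Invent. Math.} 122 (1995), 1--33 and 35--69.

\bibitem{LMP} F. Lalonde, D. McDuff and L. Polterovich, Topological rigidity of Hamiltonian loops and quantum homology, \emph{Invent. Math.} 135 (1999), 369--385.

\bibitem{LT} G. Liu and G. Tian, Weinstein conjecture and GW-invariants, \emph{Commun. Contemp. Math.} 2 (2000), 405--459.

\bibitem{Lu} G. Lu, Gromov-Witten invariants and pseudo symplectic capacities, \emph{Israel J. Math.} 156 (2006), 1--63; arXiv:math/0103195.

\bibitem{M1} D. McDuff, Quantum homology of fibrations over $S^2$, \emph{Internat. J. Math.} 11 (2000), 665--721.

\bibitem{M2} D. McDuff, Geometric variants of the Hofer norm, \emph{J. Symplectic Geom.} 1 (2002), 197--252; arXiv:math/0103089.

\bibitem{M3} D. McDuff, Monodromy in Hamiltonian Floer theory, \emph{Comment. Math. Helv.} 85 (2010), 95--133.

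\bibitem{MSa} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{MSl} D. McDuff and J. Slimowitz, Hofer-Zehnder capacity and length minimizing Hamiltonian paths, \emph{Geom. Topol.} 5 (2001), 799--830.

\bibitem{MT} D. McDuff and S. Tolman, Topological properties of Hamiltonian circle actions, \emph{Int. Math. Res. Pap.} (2006); arXiv:math/0404338.

\bibitem{O1} Y.-G. Oh, Chain level Floer theory and Hofer's geometry of the Hamiltonian diffeomorphism group, \emph{Asian J. Math.} 6 (2002), 579--624; arXiv:math/0104243.

\bibitem{O2} Y.-G. Oh, Spectral invariants and the length minimizing property of Hamiltonian paths, \emph{Asian J. Math.} 9 (2005), 1--18.

\bibitem{O3} Y.-G. Oh, Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds, in \emph{The breadth of symplectic and Poisson geometry}, Birkh\"auser, 2005; arXiv:math/0405064.

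\bibitem{Sch} F. Schlenk, Applications of Hofer's geometry to Hamiltonian dynamics, \emph{Comment. Math. Helv.} 81 (2006), 105--121.

\bibitem{Se} P. Seidel, $\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings, \emph{Geom. Funct. Anal.} 7 (1997), 1046--1095.

\bibitem{Si} K. F. Siburg, New minimal geodesics in the group of symplectic diffeomorphisms, \emph{Calc. Var. Partial Differential Equations} 3 (1995), 299--309.

\bibitem{Sl} J. Slimowitz, Hofer-Zehnder capacity and length minimizing paths in the Hofer norm, arXiv:math/9905105 (1999).

\bibitem{U} M. Usher, Hofer's metrics and boundary depth, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013), 57--128; arXiv:1107.4599.

\end{thebibliography}

\end{document}
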